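# A short proof of the linearisation theorem for weighted vector-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kruse's theorem that a weighted space $\mathcal{FV}(\Omega,E)$ of functions with values in a locally convex Hausdorff space $E$ is, under any one of four conditions, topologically isomorphic to the $\varepsilon$-product $\mathcal{FV}(\Omega)\varepsilon E$. A single application of the bipolar theorem serves for both the embedding and its surjectivity. The argument also shows that two of the four conditions can be replaced by the quasi-completeness of $E$ alone.

## 1. Introduction

This note concerns the representation of vector-valued functions by continuous linear operators. Consider a weighted space $\mathcal{FV}(\Omega)$ of scalar-valued functions on a set $\Omega$, with continuous point evaluations $\delta_x$, and its counterpart $\mathcal{FV}(\Omega,E)$ of functions with values in a locally convex Hausdorff space $E$. Every operator $u$ in Schwartz' $\varepsilon$-product $\mathcal{FV}(\Omega)\varepsilon E$ determines a function
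$$
S(u)\colon\Omega\to E,\qquad S(u)(x):=u(\delta_x).
$$
The problem of linearisation is to decide whether $S$ identifies $\mathcal{FV}(\Omega)\varepsilon E$ with $\mathcal{FV}(\Omega,E)$ as a locally convex space.

In [13] and [14] Schwartz solves this problem for spaces of differentiable functions and quasi-complete $E$. Bierstedt handles weighted continuous functions in [1] and [2], and Komatsu ultradifferentiable functions in [6]. In [5] Gramsch uses duality to extend vector-valued functions. Bonet, Frerick and Jordá extend $E$-valued operators from dense subspaces of the dual of a Fréchet–Schwartz space in [3, Proposition 7], and Debrouwere and Van Boxstael apply this to linearisation in [4]. A general framework is due to Kruse, whose main result [7, 3.17 Theorem] gives four sufficient conditions for $S$ to be an isomorphism. Later accounts are [8, Theorem 14] and [10, Section 3.2]. Our numbering and comparisons refer to [7].

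The proof in [7] has two independent parts. The embedding rests on the fact that absolutely convex combinations of the functionals defining a seminorm are dense in the polar of its unit ball. For surjectivity, a function $f$ is turned into an operator with values in the algebraic dual of $E'$, and these values are shown to lie in $E$ for each condition separately. One case uses a second density statement, for the span of the $\delta_x$. Two cases use approximations that are assumed to exist, and the last uses the Mackey–Arens theorem.

Our observation is that the first density statement already gives surjectivity. An approximation from the span of the $\delta_x$ carries no bound on its coefficients. An approximation by absolutely convex combinations does, and so its image in $E$ stays in the absolutely convex hull of the weighted range of $f$. One and the same net therefore settles three of the four conditions, and in the remaining one the hypothesis supplies a sequence to use in its place. The second density statement, the algebraic dual and the Mackey–Arens theorem are not needed. Neither is the approximation hypothesis imposed in [7] for quasi-complete $E$.

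After fixing notation in the second section, we prove the theorem in the third (see Lemma 3.3 and Theorem 3.6). The origin of each ingredient is recorded after the proof. The fourth section contains two examples.

## 2. Notation and Preliminaries

Throughout, $E$ is a locally convex Hausdorff space (lcHs) over $\mathbb K=\mathbb R$ or $\mathbb C$ with a directed fundamental system of seminorms $(p_\alpha)_{\alpha\in\mathfrak A}$, and $B_\alpha:=\{z\in E\mid p_\alpha(z)<1\}$. It is *quasi-complete* if its closed bounded subsets are complete. We write $\operatorname{acx}(A)$ for the absolutely convex hull of a set $A$ and $A^\circ$ for its absolute polar.

For an lcHs $F$, let $F'_\kappa$ be its dual with the topology of uniform convergence on absolutely convex compact sets. The $\varepsilon$-product $F\varepsilon E$ is the lcHs of continuous linear maps $F'_\kappa\to E$ with the topology of uniform convergence on equicontinuous sets. Let $(|\cdot|_i)_{i\in I}$ be a directed fundamental system of seminorms of $F$ and put $U_i:=\{g\in F\mid |g|_i\le1\}$. A subset of $F'$ is equicontinuous exactly if it lies in a multiple of some $U_i^\circ$. Hence the topology of $F\varepsilon E$ is given by the seminorms
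$$
q_{i,\alpha}(u):=\sup_{y\in U_i^\circ}p_\alpha(u(y)),\qquad i\in I,\ \alpha\in\mathfrak A.
$$

The proof of the main theorem quotes only two textbook consequences of the Hahn–Banach theorem (see [11, §22]). The first is the formula
$$
p_\alpha(z)=\sup_{e'\in B_\alpha^\circ}|e'(z)|,\qquad z\in E. \tag{1}
$$
The second is the *bipolar theorem*: for non-empty $D\subset F'$, with polar $D^\circ$ taken in $F$, the set $D^{\circ\circ}$ is the $\sigma(F',F)$-closure of $\operatorname{acx}(D)$.

## 3. The $\varepsilon$-product representation of weighted function spaces

We first recall the setting of [7, Section 3].

**3.1. Definition** (weighted space, dom-space). Let $\Omega$, $J$, $M$ and $\omega_m$, $m\in M$, be non-empty sets. Let $\mathcal V$ be a family of weights $\nu_{j,m}\colon\omega_m\to[0,\infty)$, $j\in J$, $m\in M$, such that for all $m\in M$ and $x\in\omega_m$ some $\nu_{j,m}(x)$ is positive. Given a linear subspace $\operatorname{AP}(\Omega,E)\subset E^\Omega$ and linear maps $T^E_m\colon E^\Omega\supset\operatorname{dom}T^E_m\to E^{\omega_m}$, put
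$$
\mathcal F(\Omega,E):=\operatorname{AP}(\Omega,E)\cap\bigcap_{m\in M}\operatorname{dom}T^E_m .
$$
For $f\in\mathcal F(\Omega,E)$ and $i=(j,m)\in I:=J\times M$, the *weighted range* and the seminorms of $f$ are
$$
N_i(f):=\{\nu_{j,m}(x)\,T^E_m(f)(x)\mid x\in\omega_m\},\qquad |f|_{i,\alpha}:=\sup_{z\in N_i(f)}p_\alpha(z).
$$
The space $\mathcal{FV}(\Omega,E)$ consists of those $f\in\mathcal F(\Omega,E)$ for which every $N_i(f)$ is bounded, and it carries the seminorms $|\cdot|_{i,\alpha}$. It is a *dom-space* if it is Hausdorff, these seminorms are directed and, in the case $E=\mathbb K$, all $\delta_x$ are continuous.

From now on,
$$
F:=\mathcal{FV}(\Omega):=\mathcal{FV}(\Omega,\mathbb K)\qquad\text{and}\qquad\mathcal{FV}(\Omega,E)
$$
are dom-spaces built on the same $\mathcal V$, and $|\cdot|_i$ denotes the seminorms of $F$. The functionals $T^{\mathbb K}_{m,x}\colon g\mapsto T^{\mathbb K}_m(g)(x)$ belong to $F'$, since $\nu_{j,m}(x)|T^{\mathbb K}_{m,x}(g)|\le|g|_{(j,m)}$ and some $\nu_{j,m}(x)$ is positive.

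**3.2. Definition** (consistent, strong). The family $(T^E_m,T^{\mathbb K}_m)_{m\in M}$ is called the *generator*.

a) It is *consistent* if for every $u\in F\varepsilon E$ we have $S(u)\in\mathcal F(\Omega,E)$ and
$$
T^E_m(S(u))(x)=u(T^{\mathbb K}_{m,x}),\qquad m\in M,\ x\in\omega_m.
$$

b) It is *strong* if for all $f\in\mathcal{FV}(\Omega,E)$ and $e'\in E'$ we have $e'\circ f\in\mathcal F(\Omega,\mathbb K)$ and
$$
T^{\mathbb K}_m(e'\circ f)(x)=e'\bigl(T^E_m(f)(x)\bigr),\qquad m\in M,\ x\in\omega_m.
$$

The next lemma is the only approximation result we need.

**3.3. Lemma.** *For $i=(j,m)\in I$ let $D_i:=\{\nu_{j,m}(x)\,T^{\mathbb K}_{m,x}\mid x\in\omega_m\}$. Then $\operatorname{acx}(D_i)$ is a dense subset of $U_i^\circ$ in the topology of $F'_\kappa$.*

*Proof.* We have $D_i^\circ=U_i$ by the definition of $|\cdot|_i$. By the bipolar theorem, $\operatorname{acx}(D_i)\subset U_i^\circ$ and every $y\in U_i^\circ$ is the pointwise limit of a net $(y_\iota)$ in $\operatorname{acx}(D_i)$. The convergence is uniform on every compact $K\subset F$. Indeed, given $r>0$, cover $K$ by finitely many $|\cdot|_i$-balls of radius $r$ with centres $g_k$. Then
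$$
\sup_{g\in K}|(y_\iota-y)(g)|\le\max_k|(y_\iota-y)(g_k)|+2r. \qquad\square
$$

To state the theorem we introduce the candidate for $S^{-1}(f)$ on its natural domain.

**3.4. Definition.** Let $\mathcal{FV}(\Omega,E)_\kappa$ be the space of all $f\colon\Omega\to E$ such that $R_f(e'):=e'\circ f$ lies in $F$ for every $e'\in E'$ and $R_f(B_\alpha^\circ)$ is relatively compact in $F$ for every $\alpha\in\mathfrak A$. For such $f$, let $X_f$ be the set of all $y\in F'$ for which some $z\in E$ satisfies
$$
e'(z)=y(e'\circ f)\qquad\text{for all }e'\in E'. \tag{2}
$$
By (1) this $z$ is unique, and we denote it by $u_f(y)$. Thus $X_f$ is a linear subspace of $F'$ and $u_f\colon X_f\to E$ is linear.

In [7], $R_f^t$ denotes the transpose of $R_f$ and $\mathcal J$ the canonical map of $E$ into the algebraic dual of $E'$. In that notation $y\in X_f$ reads $R_f^t(y)\in\mathcal J(E)$, and $u_f=\mathcal J^{-1}\circ R_f^t$ on $X_f$. So the following are exactly the four conditions of [7, 3.16 Condition].

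**3.5. Condition.** Suppose that $\mathcal{FV}(\Omega,E)\subset\mathcal{FV}(\Omega,E)_\kappa$. We consider these conditions:

a) $E$ is complete.

b) $E$ is quasi-complete and, for each $f\in\mathcal{FV}(\Omega,E)$, every $y\in F'$ is the limit in $F'_\kappa$ of a bounded net in $X_f$.

c) $E$ is sequentially complete and, for each $f\in\mathcal{FV}(\Omega,E)$, every $y\in F'$ is the limit in $F'_\kappa$ of a sequence in $X_f$.

d) For each $f\in\mathcal{FV}(\Omega,E)$ and $i\in I$, the set $N_i(f)$ lies in an absolutely convex, weakly compact subset of $E$.

**3.6. Theorem.** *Let the generator be strong and consistent, and let $\mathcal{FV}(\Omega,E)\subset\mathcal{FV}(\Omega,E)_\kappa$. Assume that one of the Conditions 3.5 holds, or just that $E$ is quasi-complete. Then*
$$
S\colon\mathcal{FV}(\Omega)\varepsilon E\to\mathcal{FV}(\Omega,E)
$$
*is a topological isomorphism with inverse $f\mapsto u_f$.*

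*Proof.* **Embedding.** Let $u\in F\varepsilon E$. Consistency gives $S(u)\in\mathcal F(\Omega,E)$ and $N_i(S(u))=u(D_i)$. The continuous seminorm $p_\alpha\circ u$ has the same supremum on $D_i$ as on $\operatorname{acx}(D_i)$, and hence, by Lemma 3.3, as on $U_i^\circ$. That is,
$$
|S(u)|_{i,\alpha}=q_{i,\alpha}(u),\qquad i\in I,\ \alpha\in\mathfrak A .
$$
So $S$ maps into $\mathcal{FV}(\Omega,E)$ and is a topological isomorphism onto its range.

**Surjectivity.** Let $f\in\mathcal{FV}(\Omega,E)$. Equation (2) holds for $y=\delta_x$ and $z=f(x)$. By strength it also holds for $y=T^{\mathbb K}_{m,x}$ and $z=T^E_m(f)(x)$. Hence $X_f$ contains every $\delta_x$ and every $D_i$, and
$$
u_f(\delta_x)=f(x),\qquad u_f(D_i)=N_i(f). \tag{3}
$$
By (1) and (2),
$$
p_\alpha(u_f(y))=\sup_{g\in R_f(B_\alpha^\circ)}|y(g)|,\qquad y\in X_f .
$$
The closure of $R_f(B_\alpha^\circ)$ is absolutely convex and compact, so $u_f$ is continuous for the topology induced by $F'_\kappa$. It remains to show that $X_f=F'$, for then $u_f\in F\varepsilon E$ and $S(u_f)=f$ by (3).

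Let $y\in F'$. After scaling we may assume that $y\in U_i^\circ$ for some $i$. Choose a net $(y_\iota)$ in $X_f$ converging to $y$ in $F'_\kappa$: under c) take the given sequence, and otherwise take a net in $\operatorname{acx}(D_i)$ from Lemma 3.3. Since $u_f$ is linear and continuous, $z_\iota:=u_f(y_\iota)$ is a Cauchy net in $E$.

Under c) it converges. Otherwise it lies in the bounded set $\operatorname{acx}(N_i(f))$ by (3). So it converges if $E$ is quasi-complete, which covers a) and b), and it lies in a weakly compact set under d). In every case $(z_\iota)$ has a weak cluster point $z\in E$. For each $e'\in E'$, the number $e'(z)$ is then a cluster point of the convergent net
$$
e'(z_\iota)=y_\iota(e'\circ f)\longrightarrow y(e'\circ f).
$$
Thus (2) holds and $y\in X_f$. $\square$

Lemma 3.3 and its use for the embedding are a condensed form of [7, 3.7 Lemma, 3.9 Theorem], where the idea is credited to Bierstedt [1], [2]. The formula for the inverse and its continuity estimate are also those of [7]. Working with an $E$-valued operator on a subspace of the dual is in the spirit of [3], and the span of the functionals $T^{\mathbb K}_{m,x}$ serves as such a subspace in [9]. The passage to the limit is modelled on the classical construction of a vector-valued integral inside the closed convex hull of the range (cf. [12, Theorem 3.27]). What we add is the second use of Lemma 3.3, through the identity $u_f(D_i)=N_i(f)$.

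**3.7. Remark.** The proof also covers a variant of c) which, as far as we recall, occurs in Kruse's later accounts. Let $E$ be locally complete, and let the sequence $(y_n)$ in $X_f$ converge to $y$ in the normed space spanned by a bounded absolutely convex set $A\subset F'_\kappa$. Then $(u_f(y_n))$ is a Cauchy sequence in the Banach space spanned by the closed, bounded, absolutely convex set $\overline{u_f(A\cap X_f)}$. Hence it converges in $E$, and we conclude as before.

We close the section with two consequences. Both use that a strong generator satisfies
$$
|e'\circ f|_i=\sup_{z\in N_i(f)}|e'(z)|<\infty,\qquad f\in\mathcal{FV}(\Omega,E),\ e'\in E',\ i\in I, \tag{4}
$$
so that $R_f$ maps $E'$ into $F$. We verify the inclusion $\mathcal{FV}(\Omega,E)\subset\mathcal{FV}(\Omega,E)_\kappa$ in the same way as [7, 3.13 Lemma]. The first consequence is stated for complete $E$ in [7, 3.18 Corollary].

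**3.8. Corollary.** *If the generator is strong and consistent, $\mathcal{FV}(\Omega)$ is semi-Montel and $E$ is quasi-complete, then $S$ is a topological isomorphism.*

*Proof.* By (1) and (4) we have $|R_f(e')|_i\le|f|_{i,\alpha}$ for $e'\in B_\alpha^\circ$. So $R_f(B_\alpha^\circ)$ is bounded, hence relatively compact, and Theorem 3.6 applies. $\square$

**3.9. Corollary.** *For a strong and consistent generator, $S$ is a topological isomorphism if and only if $N_i(f)$ lies in an absolutely convex compact subset of $E$ for all $f\in\mathcal{FV}(\Omega,E)$ and $i\in I$.*

*Proof.* By the Alaoğlu–Bourbaki theorem, the polar of a zero neighbourhood is compact for pointwise convergence. The estimate in the proof of Lemma 3.3 then shows that $U_i^\circ$ is compact in $F'_\kappa$, and likewise $B_\alpha^\circ$ in $E'_\kappa$.

If $f=S(u)$, then $N_i(f)=u(D_i)$ lies in the absolutely convex compact set $u(U_i^\circ)$. Conversely, if every $N_i(f)$ lies in such a set, then $R_f\colon E'_\kappa\to F$ is continuous by (4), so $R_f(B_\alpha^\circ)$ is compact. Theorem 3.6 applies with Condition 3.5 d). $\square$

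## 4. Examples

Our first example shows the gain from dropping the nets in Condition 3.5 b).

**4.1. Example.** Let $\Omega\subset\mathbb R^d$ be open and $k\in\mathbb N\cup\{\infty\}$. Let $\mathcal{CV}^k(\Omega,E)$ be the weighted space of $\mathcal C^k$-functions from [7, 3.6 Example a)], with a directed family of weights that is locally bounded away from zero. If $\mathcal{CV}^k(\Omega)$ is a Montel space and $E$ is quasi-complete, then $\mathcal{CV}^k(\Omega,E)\cong\mathcal{CV}^k(\Omega)\varepsilon E$.

*Proof.* The statement for complete $E$ is [7, 3.21 Example b)]. Its proof shows, for every lcHs $E$, that the partial derivatives form a strong and consistent generator under these assumptions. Now apply Corollary 3.8. $\square$

In contrast, the sequences in Condition 3.5 c) cannot be dropped.

**4.2. Example.** Let $E\subset\mathbb K^{\mathbb R}$ be the space of countably supported functions with the topology of pointwise convergence, and let $\Omega$ be the set of finite subsets of $\mathbb R$. Let $\mathcal{FV}(\Omega,E)=\ell^\infty(\Omega,E)$ be the space of all bounded functions, with the single weight $1$ and the identity maps as generator. Then the generator is strong and consistent, $E$ is sequentially complete and $\ell^\infty(\Omega,E)\subset\ell^\infty(\Omega,E)_\kappa$, but $S$ is not surjective.

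*Proof.* Strength and consistency are immediate from Definition 3.2. A pointwise limit of a sequence of countably supported functions is countably supported, so $E$ is sequentially complete.

Take as seminorms of $E$ the maxima of $|z(t)|$ over finitely many $t\in\mathbb R$. Each $B_\alpha^\circ$ is then the absolutely convex hull of finitely many coordinate functionals. So for bounded $f$, the set $R_f(B_\alpha^\circ)$ is the absolutely convex hull of a finite subset of $\ell^\infty(\Omega)$ and hence compact.

Finally, let $f$ send $A\in\Omega$ to its characteristic function $\chi_A$. Then $f$ is bounded, and the closure of its range in $\mathbb K^{\mathbb R}$ contains $\chi_{\mathbb R}\notin E$. The range therefore lies in no compact subset of $E$. By the proof of Corollary 3.9, $f$ is not of the form $S(u)$. $\square$
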